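\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\Bbbk}
\newcommand{\cR}{\mathcal R}
\newcommand{\ini}{\operatorname{in}}

\title{Planes Through a Line and the Nondefectivity of Ternary Varieties of Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14N07, 14D06, 13D40}
\keywords{Waring problem, powers of forms, generic $k$-rank, secant varieties, degeneration, general position}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dinh--H\`a that every secant variety of the variety of $k$th powers of ternary forms of degree $d$ has the expected dimension when $k\ge3$ and $d\ge2$. One argument covers all $k\ge3$ and $d\ge4$: the Veronese surface is degenerated to $d^2$ planes through a line, where the tangent map becomes block triangular. Its inputs are Terracini's lemma and the general position theorem for curves. The degrees $d=2,3$ follow from the known postulation of general triple and quadruple points in the plane and two calculations by hand.
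\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix an algebraically closed field $\kk$ of characteristic zero, and write
$$
T=\kk[x,y,z],
\quad
r_j=\dim_\kk T_j=\binom{j+2}{2}.
$$
For $k\ge3$ and $d\ge2$, we study the variety of powers
$$
V^k_{2,d}=\{[G^k]:0\ne G\in T_d\}\subseteq\PP(T_{kd})
$$
and its secant varieties $\sigma_s(V^k_{2,d})$. The first $s$ with $\sigma_s(V^k_{2,d})=\PP(T_{kd})$ is the generic $k$-rank $\operatorname{rk}^\circ_k(3,kd)$, that is, the number of $k$th powers needed to write a general form of degree $kd$. Our purpose is to give a simpler proof of the following theorem of Dinh--H\`a \cite{DinhHa}.

\medskip
\noindent\textbf{Theorem \ref{thm:main}.}
\emph{If $k\ge3$, $d\ge2$, and $s\ge1$, then
$$
\dim\sigma_s(V^k_{2,d})=\min\{sr_d,r_{kd}\}-1.
$$
In particular, $\operatorname{rk}^\circ_k(3,kd)=\lceil r_{kd}/r_d\rceil$.}

\medskip
\noindent\textbf{The ternary Waring problem.}
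The rank formula is the three-variable case of a conjecture due to Ottaviani, which was published, and proved for binary forms, by Lundqvist--Oneto--Reznick--Shapiro \cite[Conjecture~1.2]{LORS}. Fr\"oberg--Ottaviani--Shapiro \cite{FOS} had shown that $k^2$ summands suffice for a general ternary form, and Brosch--Shapiro \cite{BroschShapiro} recently extended this bound to every form.

The proof in \cite{DinhHa} is the only earlier proof of Theorem \ref{thm:main} known to us. It treats $k=3$, $k=4$, and $k\ge5$ separately, and divides each case into ranges of $d$. It combines Frobenius powers in positive characteristic with Anick's theorem \cite{Anick}, linear systems on del Pezzo surfaces, Dumnicki's interpolation theorem for multiplicities up to $42$ \cite{Dumnicki}, a Seshadri bound of Harbourne--Ro\'e \cite{HarbourneRoe}, the bound of \cite{FOS}, and a $28\times28$ determinant. The whole range $k\ge5$, $d\ge9$ rests on a nondefectivity theorem of Casarotti--Postinghel \cite{CasarottiPostinghel}.

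None of these is needed in Theorem \ref{thm:large}, which treats all $k\ge3$ and $d\ge4$ at once. For $d=2,3$ we keep the specialization to fat points used in \cite{DinhHa}. This requires interpolation only in multiplicities $3$ and $4$, which we quote from Ciliberto--Miranda \cite{CilibertoMiranda}.

\medskip
\noindent\textbf{Planes through a line.}
Two general forms of degree $d$ meet in $d^2$ points, and the Veronese surface degenerates to the cone over these points with a line as vertex. In the limit, a form of degree $d$ is a tuple of linear forms $\ell+a_pW$, one on each of $d^2$ planes. The binary form $\ell$ is common to all the planes, and any $r_d-2$ of the scalars $a_p$ can be prescribed freely.

We spend $k$ tangent spaces on the part of degree at most one in $W$, which is where the planes interact. What remains is a direct sum of $d^2$ blocks, one for each plane. The key point is that $r_d-2$ is more than half of $d^2$, so the support of $(a_p)$ can be any set of $r_d-2$ planes. The tangent space at such a form contributes one vector to each of the chosen blocks, and two further vectors that can be charged to a single block. It then suffices to choose the supports so that the blocks are filled evenly.

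\medskip
\noindent\textbf{Related methods.}
The degeneration is the standard deformation to the normal cone \cite[Chapter~5]{Fulton}. Degenerations to unions of planes were applied to interpolation by Ciliberto--Dumitrescu--Miranda \cite{CDM}, and toric degenerations were applied to varieties of powers in \cite{CasarottiPostinghel}. Bounding a secant dimension by sharing out coordinates among tangent spaces is the idea of Draisma's tropical method \cite{Draisma}. Lemma \ref{lem:first-k} retains the conditions lost in a specialization, in the spirit of the differential Horace method of Alexander--Hirschowitz \cite{AH}, and Lemma \ref{lem:balance} is an interchange argument of the kind used for $0$--$1$ matrices by Ryser \cite{Ryser}.

\section{Degeneration to planes through a line}\label{sec:degeneration}

Fix $k\ge3$ and $d\ge2$. For general $G_1,\ldots,G_s\in T_d$, put
$$
\tau(s)=\dim_\kk\sum_{i=1}^sG_i^{k-1}T_d.
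$$
The summands are the tangent spaces to the affine cone over $V^k_{2,d}$, so Terracini's lemma gives $\dim\sigma_s(V^k_{2,d})=\tau(s)-1$. Clearly $\tau(s)\le\min\{sr_d,r_{kd}\}$, and our task is to prove
\begin{equation}\label{eq:goal}
\tau(s)\ge\min\{sr_d,r_{kd}\}.
\end{equation}
The number $\tau(s)$ is the generic rank of a matrix of polynomials with integer coefficients. Hence any particular tuple $(G_i)$ bounds it from below, and we may assume $\kk=\mathbb C$.

\subsection{A general complete intersection}

Let $w_1,w_2\in T_d$ be general, and set
$$
A=T/(w_1,w_2),
\quad
\rho=\dim_\kk A_d=r_d-2.
$$
The curves $w_1=0$ and $w_2=0$ meet transversally in $d^2$ points. Label them by the ordered set $Z=\{1,\ldots,d^2\}$ and fix homogeneous coordinates for each. Evaluation defines maps $A_j\to\kk^Z$, $a\mapsto(a_p)_{p\in Z}$. Let $U\subseteq\kk^Z$ be the image of $A_d$.

\begin{lemma}\label{lem:points}
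The map $A_j\to\kk^Z$ is injective for all $j$ and bijective for $j\ge2d-2$. For every $B\subseteq Z$ with $|B|=\rho$, the projection $U\to\kk^B$ is an isomorphism.
\end{lemma}

\begin{proof}
The complete intersection $(w_1,w_2)$ is saturated, so it is the ideal of the $d^2$ points. This gives injectivity. The Hilbert series of $A$ is $(1+v+\cdots+v^{d-1})^2/(1-v)$, so $\dim_\kk A_j=d^2$ for $j\ge2d-2$.

The general position theorem \cite[Chapter~III, \S1]{ACGH} states that a general hyperplane meets an irreducible nondegenerate curve in $\PP^\rho$, $\rho\ge2$, in distinct points, any $\rho$ of which are linearly independent. Apply it to the smooth curve $w_1=0$, embedded in $\PP^\rho$ by $T_d/\kk w_1$, and to the hyperplane $w_2=0$. It shows that $U\to\kk^B$ is onto, and both spaces have dimension $\rho$.
\end{proof}

\subsection{The limit ring}

Let $R=\kk[X,Y]$ and $S=\kk[X,Y,W]$, with their standard gradings. Define a graded subring $\cR$ of $A[X,Y]$ by
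$$
\cR_m=\bigoplus_{j=0}^mR_{m-j}\otimes A_{jd}.
$$

\begin{lemma}\label{lem:degeneration}
One has $\dim_\kk\cR_m=r_{md}$. For all $G_1,\ldots,G_s\in\cR_1$,
$$
\tau(s)\ge\dim_\kk\sum_{i=1}^sG_i^{k-1}\cR_1.
$$
\end{lemma}

\begin{proof}
As $w_1,w_2$ is a regular sequence, homogeneous lifts of a homogeneous basis of $A$ form a basis of $T$ over $\kk[w_1,w_2]$. Sending $X,Y$ to $w_1,w_2$, we obtain a linear isomorphism $A[X,Y]\to T$ that takes $\cR_m$ onto $T_{md}$. Multiplication in $T$ becomes an $R$-bilinear product $*$ on $A[X,Y]$, with $a*b\equiv ab\pmod{(X,Y)}$ for $a,b\in A$.

For $\epsilon\ne0$, let $\theta_\epsilon$ be the substitution $(X,Y)\mapsto(\epsilon X,\epsilon Y)$. Conjugating $*$ by $\theta_\epsilon$ gives the $R$-bilinear product with $a*_\epsilon b=\theta_\epsilon(a*b)$. It is isomorphic to the product of $T$, depends polynomially on $\epsilon$, and becomes the usual product of $A[X,Y]$ at $\epsilon=0$. The inequality follows from semicontinuity of rank.
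\end{proof}

By Lemma \ref{lem:points}, the rule
$$
f\otimes a\longmapsto(a_pW^jf)_{p\in Z}
\quad(f\in R,\ a\in A_{jd})
$$
embeds $\cR$ as a subring of the product $S^Z$. From now on we work in $S^Z$ and write $F_p$ for the $p$th component of $F$. Thus
$$
\cR_1=\{\ell+aW:\ell\in R_1,\ a\in U\},
\quad
(\ell+aW)_p=\ell+a_pW,
$$
and
$$
\cR_k=K\oplus(W^2S_{k-2})^Z,
\quad
K=R_{k-1}\cR_1=R_k\oplus(R_{k-1}\otimes U)W.
$$
Consequently, the map
$$
\pi=\frac{\partial^2}{\partial W^2}:\cR_k\longrightarrow(S_{k-2})^Z
$$
is onto with kernel $K$. Setting $c=\dim_\kk S_{k-2}=\binom k2$, we have
\begin{equation}\label{eq:count}
\dim_\kk K=kr_d-(k-1),
\quad
r_{kd}=\dim_\kk K+d^2c.
\end{equation}

\section{Tangent spaces in the limit and nondefectivity for \texorpdfstring{$d\ge4$}{d at least 4}}\label{sec:large}

In this section $d\ge4$, and $P$ denotes the set of the $2d$ largest elements of $Z$. Since $2\rho=d^2+3d-2$,
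\begin{equation}\label{eq:half}
(d^2-\rho)+|P|<\rho.
\end{equation}

\subsection{Double points in one plane}

For $m\ge1$, let $\delta_m\ge1$ be the largest integer such that the sum
$$
L_1^{m-1}S_1+\cdots+L_{\delta_m}^{m-1}S_1\subseteq S_m
$$
is direct for general $L_i\in S_1$. We shall not need its exact value.

\begin{lemma}\label{lem:plane}
For general $L_1,\ldots,L_{\delta_m}\in S_1$,
\begin{equation}\label{eq:plane}
R_m+\sum_{i=1}^{\delta_m}L_i^{m-1}S_1=S_m.
\end{equation}
Moreover, $6\delta_m\ge r_m$ for all $m\ge1$, and $\delta_m\ge m$ for $m\ge3$.
\end{lemma}

\begin{proof}
Identify a functional $\varphi$ on $S_m$ with the degree-$m$ form $F(L)=\varphi(L^m)$ on $S_1$. Then $\varphi$ kills $L^{m-1}S_1$ exactly when $F$ is singular at $L$. It kills $R_m$ exactly when $F$ is divisible by the equation $\omega$ of the plane $R_1\subset S_1$.

If \eqref{eq:plane} fails, some nonzero form $\omega F'$ is singular at every $L_i$. Since $\omega(L_i)\ne0$, the same is true of $\lambda F'$ for every linear form $\lambda$. No nonzero member of this three-dimensional space is singular at a point $L$ with $F'(L)\ne0$. Thus the annihilator of $\sum_iL_i^{m-1}S_1$ maps onto the dual of $L^{m-1}S_1$, and the sum stays direct when $L^{m-1}S_1$ is added. This contradicts the maximality of $\delta_m$.

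Counting dimensions in \eqref{eq:plane} gives $6\delta_m\ge m(m+1)$. The right side is at least $r_m$ for $m\ge2$ and exceeds $6(m-1)$ for $m\ge4$. Finally, $\delta_1=1$, and $\delta_3\ge3$ because the sum $X^2S_1+Y^2S_1+W^2S_1$ is direct.
\end{proof}

\subsection{The first \texorpdfstring{$k$}{k} tangent spaces}

The tangent spaces at $k$ general elements of $R_1$ span $K$, whose dimension falls short of $kr_d$ by $k-1$. Passing to a limit recovers the missing dimensions.

\begin{lemma}\label{lem:first-k}
There is a subspace $E\subseteq(S_{k-2})^Z$ of dimension $k-1$, whose elements have zero components at all $p\in P$, such that
$$
\tau(k+t)\ge\dim_\kk K+\dim_\kk\Bigl(E+\sum_{i=1}^t\pi(G_i^{k-1}\cR_1)\Bigr)
$$
for all $t\ge0$ and all $G_1,\ldots,G_t\in\cR_1$.
\end{lemma}

\begin{proof}
Since $|P|<\rho$, some nonzero $u\in U$ vanishes on $P$; say $u_q=1$. Choose general $\ell_1,\ldots,\ell_k\in R_1$, so that the $\ell_i^{k-1}$ form a basis of $R_{k-1}$, and put
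$$
\Lambda_\epsilon=\sum_{i=1}^k(\ell_i+\epsilon uW)^{k-1}\cR_1
\quad(\epsilon\ne0).
$$
We claim that this sum is direct. After rescaling $W$ we may take $\epsilon=1$. Suppose
$$
\sum_{i=1}^k(\ell_i+uW)^{k-1}(f_i+h_iW)=0,
\quad f_i\in R_1,\ h_i\in U.
$$
As $\delta_k\ge k$, the $q$th component gives $f_i=0$ for all $i$. The coefficient of $W$ in the $p$th component then gives $\sum_ih_{i,p}\ell_i^{k-1}=0$ for every $p$, so all $h_i$ vanish.

Hence $\dim_\kk\Lambda_\epsilon=kr_d$. Let $\Lambda_0$ be the limit of $\Lambda_\epsilon$ in the Grassmannian as $\epsilon\to0$. It contains $\sum_i\ell_i^{k-1}\cR_1=K$, so $E=\pi(\Lambda_0)$ has dimension $k-1$ by \eqref{eq:count}. For $p\in P$, the $p$th component of any element of $\Lambda_\epsilon$ has degree at most one in $W$. This persists in the limit, so the components of $E$ in $P$ vanish. Lemma \ref{lem:degeneration} and semicontinuity give $\tau(k+t)\ge\dim_\kk(\Lambda_0+\sum_iG_i^{k-1}\cR_1)$, which is the stated inequality.
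\end{proof}

\subsection{The remaining tangent spaces}

For $\ell\in R_1$ and $\alpha\in\kk$, set
$$
\xi(\ell+\alpha W)=(\ell+\alpha W)^{k-3}(2\ell+k\alpha W)\in S_{k-2}.
$$
For $0\le j\le k-2$, the coefficient of $\alpha^j$ is a positive multiple of $\ell^{k-2-j}W^j$. Therefore
\begin{equation}\label{eq:span}
\xi(S_1)\text{ spans }S_{k-2},
\quad
\xi(R_1)\text{ spans }R_{k-2}.
\end{equation}
Given $B\subseteq Z$ and $G=\ell+aW\in\cR_1$, let $\Gamma(B,G)\subseteq(S_{k-2})^Z$ be the span of
\begin{equation}\label{eq:vectors}
\xi(G_p)\,\mathbf e_p\quad(p\in B),
\qquad
(a_p^2G_p^{k-3}X)_{p\in Z},
\qquad
(a_p^2G_p^{k-3}Y)_{p\in Z},
\end{equation}
where $\mathbf e_p$ is the $p$th unit vector.

\begin{lemma}\label{lem:tangent}
If $G=\ell+aW\in\cR_1$ and the support $B=\{p:a_p\ne0\}$ has $\rho$ elements, then
$$
\pi(G^{k-1}\cR_1)=\Gamma(B,G).
$$
\end{lemma}

\begin{proof}
For $f\in R_1$ and $h\in U$, differentiation gives
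$$
\pi(G^{k-1}f)_p=(k-1)(k-2)\,a_p^2G_p^{k-3}f,
\quad
\pi(G^{k-1}hW)_p=(k-1)\,a_ph_p\,\xi(G_p).
$$
By Lemma \ref{lem:points}, the values $h_p$ with $p\in B$ are arbitrary.
\end{proof}

The next lemma selects the supports. In the application, $p_i$ is the block to which the last two vectors of \eqref{eq:vectors} are charged for the $i$th form, and $n_p$ is the total number of vectors charged to the block $p$.

\begin{lemma}\label{lem:balance}
Let $t\ge c$, let $p_1,\ldots,p_t\in Z$, and let $b_p$, $p\in Z$, be integers with $\#\{i:p_i=p\}\le b_p\le c$. There are subsets $B_1,\ldots,B_t\subseteq Z$ of size $\rho$, with $p_i\in B_i$, such that the numbers
$$
n_p=b_p+\#\{i:p\in B_i\setminus\{p_i\}\}
$$
are either all at most $c$ or all at least $c$.
\end{lemma}

\begin{proof}
Choose the $B_i$ to minimize $\sum_p|n_p-c|$, and suppose $n_p>c>n_q$. Since $b_p\le c$, there is an $i$ with $p\in B_i\setminus\{p_i\}$. Since $q$ lies in at most $n_q<t$ of the sets, there is a $j$ with $q\notin B_j$.

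If $q\notin B_i$, replace $p$ by $q$ in $B_i$. Otherwise $B_i\setminus\{p\}$ has at most $\rho-2$ elements in common with $B_j$, so some $q'\in B_j\setminus\{p_j\}$ lies outside $B_i\setminus\{p\}$. In that case replace $p$ by $q'$ in $B_i$, and $q'$ by $q$ in $B_j$. Either change lowers $n_p$ by one, raises $n_q$ by one, and fixes the other numbers, contradicting minimality.
\end{proof}

\subsection{Maximal rank}

For a subspace $M\subseteq(S_{k-2})^Z$ and $p\in Z$, put
$$
\ini_p(M)=\{F_p:F\in M,\ F_q=0\text{ for all }q>p\}\subseteq S_{k-2}.
$$
These spaces are the successive quotients of a filtration of $M$, so $\dim_\kk M=\sum_p\dim_\kk\ini_p(M)$.

\begin{theorem}\label{thm:large}
Inequality \eqref{eq:goal} holds for all $k\ge3$, $d\ge4$, and $s\ge1$.
\end{theorem}

\begin{proof}
A direct sum stays direct when summands are removed, and a spanning sum still spans when summands are added. We may therefore assume that $s$ is the floor or the ceiling of $r_{kd}/r_d$. By \eqref{eq:count}, $t=s-k$ is then the floor or the ceiling of $(d^2c-k+1)/r_d$. Put $\delta=\delta_{k-2}$. From $d\ge4$ and Lemma \ref{lem:plane} we have $3d\le r_d\le d^2-1$ and $k-1\le c\le6\delta$. It follows that
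\begin{equation}\label{eq:t}
c\le t\le2d\delta.
\end{equation}

\smallskip
\emph{Choice of the supports.}
For $1\le i\le t$, let
$$
p_i=d^2-\lfloor(i-1)/\delta\rfloor.
$$
By \eqref{eq:t}, all $p_i$ lie in $P$. Each $p$ occurs at most $\delta$ times in this sequence, and exactly $\delta$ times if $p>p_i$ for some $i$. Take $E$ from Lemma \ref{lem:first-k} and set
$$
b_p=\dim_\kk\ini_p(E)+3\,\#\{i:p_i=p\}.
$$
The first term vanishes on $P$, the second vanishes outside $P$, and $3\delta\le c$. Thus $b_p\le c$, and Lemma \ref{lem:balance} provides sets $B_i$ and numbers $n_p$. Note that
\begin{equation}\label{eq:total}
\sum_pn_p=(k-1)+3t+(\rho-1)t=k-1+tr_d.
\end{equation}

\smallskip
\emph{Choice of the forms.}
Consider tuples $G_i=\ell_i+a_iW\in\cR_1$ in which $a_i$ vanishes outside $B_i$, and put
$$
M=E+\sum_{i=1}^t\Gamma(B_i,G_i).
$$
As $d^2-\rho<\rho$, Lemma \ref{lem:points} shows that a general such $a_i$ has support exactly $B_i$. Lemmas \ref{lem:first-k} and \ref{lem:tangent} then give
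\begin{equation}\label{eq:lower}
\tau(s)\ge\dim_\kk K+\dim_\kk M.
\end{equation}
The vectors \eqref{eq:vectors} depend polynomially on $G$, so by semicontinuity \eqref{eq:lower} holds for every tuple under consideration.

We now require in addition that $a_{i,p}=0$ for $p>p_i$, and take the $G_i$ general subject to these conditions. By \eqref{eq:half}, fewer than $\rho$ coordinates of $a_i$ have been set to zero, so any one of the others can still take an arbitrary value. Hence, for fixed $p$, the linear forms $G_{i,p}$ with $p\in B_i$ vary independently of each other, and $G_{i,p}$ is general in $S_1$ if $p\le p_i$ and general in $R_1$ if $p>p_i$.

\smallskip
\emph{The diagonal blocks.}
Fix $p\in Z$. The space $\ini_p(M)$ contains $\xi(G_{i,p})$ whenever $p\in B_i$. If $p=p_i$, then $a_{i,p}$ is the last nonzero coordinate of $a_i$, so $\ini_p(M)$ also contains $G_{i,p}^{k-3}X$ and $G_{i,p}^{k-3}Y$. Together with $\xi(G_{i,p})$, these span $G_{i,p}^{k-3}S_1$. Therefore $\ini_p(M)$ contains
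$$
N=\ini_p(E)+\sum_{i:\,p_i=p}G_{i,p}^{k-3}S_1.
$$
One of the two terms is zero and the sum has at most $\delta$ summands, so $\dim_\kk N=b_p$.

Adjoin to $N$, one at a time, the $n_p-b_p$ vectors $\xi(G_{i,p})$ with $p\in B_i\setminus\{p_i\}$. Each is a general member of a family that spans $S_{k-2}/N$. For $p<p_i$ this is the first part of \eqref{eq:span}. For $p>p_i$ the sum defining $N$ has exactly $\delta$ summands, so it follows from the second part of \eqref{eq:span} and from \eqref{eq:plane}. Thus each vector raises the dimension by one until $S_{k-2}$ is filled, and
$$
\dim_\kk\ini_p(M)\ge\min\{n_p,c\}.
$$
For each $p$ this holds on a dense open subset of the vector space of tuples, so it holds for all $p$ simultaneously.

Because the $n_p$ all lie on the same side of $c$, summing over $p$ and using \eqref{eq:total} gives
$$
\dim_\kk M\ge\min\{k-1+tr_d,\ d^2c\}.
$$
By \eqref{eq:lower} and \eqref{eq:count}, we conclude that $\tau(s)\ge\min\{sr_d,r_{kd}\}$.
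\end{proof}

\begin{remark}
The hypothesis $d\ge4$ is needed for the inequality $t\ge c$ in \eqref{eq:t}, which allows a block to be filled with one vector from each of $c$ different forms. For $d=2,3$ one has $d^2<r_d$, and that inequality fails for large $k$.
\end{remark}

\section{Small degrees and complete ternary nondefectivity}\label{sec:small}

For $d=2,3$ we follow \cite{DinhHa} in specializing to powers of linear forms. Ciliberto--Miranda \cite[Theorem~2.4 and Section~5]{CilibertoMiranda} determine all special systems of plane curves with general base points of equal multiplicity $m\le12$. We use the following part of their result.

\begin{theorem}[Ciliberto--Miranda]\label{thm:CM}
Let $m\in\{3,4\}$ and $D\ge2m$. The ternary forms of degree $D$ with multiplicity at least $m$ at $s$ general points make up a vector space of dimension $\max\{0,r_D-sr_{m-1}\}$, unless $s=5$ and $(m,D)$ is one of $(3,6)$, $(4,8)$, $(4,9)$.
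\end{theorem}

The exceptions lead to the same two cases that are singled out in \cite{DinhHa}. Both can be settled by taking four of the five forms to be monomials.

\begin{proposition}\label{prop:small}
Inequality \eqref{eq:goal} holds for all $k\ge3$, $d\in\{2,3\}$, and $s\ge1$.
\end{proposition}

\begin{proof}
Take $G_i=L_i^d$ with $L_i\in T_1$ general. As in Lemma \ref{lem:plane}, identify functionals on $T_{kd}$ with forms of degree $kd$ on $T_1$. A functional kills $L_i^{kd-d}T_d$ exactly when all derivatives of order $d$ of the corresponding form vanish at $L_i$, that is, when the form has multiplicity at least $d+1$ there; see also \cite{EI}. Theorem \ref{thm:CM}, with $(m,D)=(d+1,kd)$, now gives \eqref{eq:goal} unless $k=3$ and $s=5$.

Let $(k,s,d)=(3,5,2)$. We show that the squares of
$$
x^2,\quad y^2,\quad z^2,\quad xy,\quad G=x^2+xz+yz+z^2
$$
generate $T_6$. The degree-six part of $T/(x^4,y^4,z^4,x^2y^2)$ has the basis
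$$
(\mu_1,\ldots,\mu_6)=(x^3z^3,\ x^2yz^3,\ xy^2z^3,\ y^3z^3,\ x^3yz^2,\ xy^3z^2),
$$
and in this quotient
$$
\begin{aligned}
z^2G^2&=2\mu_1+2\mu_2,
&x^2G^2&=2\mu_1+2\mu_2+2\mu_5,\\
xzG^2&=3\mu_1+2\mu_2+\mu_3+2\mu_5,\quad
&yzG^2&=3\mu_2+2\mu_3+\mu_4+2\mu_5,\\
xyG^2&=2\mu_2+2\mu_3+3\mu_5+\mu_6,
&y^2G^2&=2\mu_3+2\mu_4+2\mu_6.
\end{aligned}
$$
Modulo $G^2$, these relations give in turn $\mu_2=-\mu_1$, $\mu_5=0$, $\mu_3=-\mu_1$, $\mu_4=5\mu_1$, $\mu_6=4\mu_1$, and $16\mu_1=0$. Hence $\tau(5)=r_6$.

Let $(k,s,d)=(3,5,3)$. We show that the tangent spaces at
$$
x^3,\quad y^3,\quad z^3,\quad xyz,\quad(x+y+z)^3
$$
are independent. The first four are spanned by disjoint sets of monomials. Suppose that $F=(x+y+z)^6H$, with $H\in T_3$, lies in their sum. By the multinomial theorem, the coefficient of $x^\alpha y^\beta z^\gamma$ in $F$ is $Q(\alpha,\beta,\gamma)/(\alpha!\,\beta!\,\gamma!)$, where $Q$ is a polynomial function of degree at most three on the plane $\alpha+\beta+\gamma=9$. Since $F\in(x^6,y^6,z^6,x^2y^2z^2)$, the function $Q$ vanishes at all permutations of $(5,4,0)$, $(5,3,1)$, and $(4,4,1)$. Each of the lines $\alpha=5$, $\beta=5$, $\gamma=5$ contains four of these points, so $Q$ is a scalar multiple of $(\alpha-5)(\beta-5)(\gamma-5)$. Evaluating at $(4,4,1)$ gives $Q=0$. Hence $F=0$ and $\tau(5)=5r_3$.
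\end{proof}

\begin{theorem}[Dinh--H\`a]\label{thm:main}
If $k\ge3$, $d\ge2$, and $s\ge1$, then
$$
\dim\sigma_s(V^k_{2,d})=\min\left\{s\binom{d+2}{2},\binom{kd+2}{2}\right\}-1.
$$
In particular,
$$
\operatorname{rk}^\circ_k(3,kd)=\left\lceil\binom{kd+2}{2}\Big/\binom{d+2}{2}\right\rceil.
$$
\end{theorem}

\begin{proof}
Theorem \ref{thm:large} and Proposition \ref{prop:small} establish \eqref{eq:goal} in all cases, and Terracini's lemma turns it into the dimension formula. By that formula, $\sigma_s(V^k_{2,d})=\PP(T_{kd})$ exactly when $sr_d\ge r_{kd}$.
\end{proof}

\end{document}
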